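\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Singular Matter Curves in F-theory\\ and the Light States beyond the Witten Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N=2$ supersymmetric quantum mechanics of the fermions on a compact, possibly singular, F-theory matter curve with arbitrary flux. On a projective surface, the mass gap above the zero modes survives strong localization for every flux if and only if the curve has only nodes and ordinary cusps. Worse singular points produce light massive states that the Witten index and the zero-mode cohomology both miss. For a class of singularities containing all ordinary multiple points, we count these states and find their masses up to bounded factors.
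\end{abstract}

\section*{Introduction}

F-theory \cite{vafa} describes type IIB vacua with seven-branes at finite coupling, and it is a standard framework for GUT model building \cite{bhv,dw,weigand}. Charged matter lives on the curves where branes meet. In the gauge theory of a brane that wraps a surface $S$, such a curve $\Sigma$ is the zero locus of a Higgs field $t\varphi$. When $t$ is large the fermions are confined to a thin tube around $\Sigma$ \cite{bhv,font}.

Oikonomou \cite{oik1} observed that these fermions carry an $N=2$ supersymmetric quantum mechanics (SUSY QM), whose Witten index is tied to their zero modes. His construction uses flat local coordinates, a linear Higgs field and zero flux, and it sets one fermion component to zero. Constant fluxes were added in \cite{oik2}, and the massive levels of such linear backgrounds were found in \cite{cdp}. On a compact curve the exact zero modes are given, for any flux, by sheaf cohomology \cite{bhv,dw}. Their jumps on reducible curves were studied in \cite{bies}, and their profiles near enhancement points in \cite{hayashi}.

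An index or a cohomology group describes the low energy theory only if the remaining states stay heavy. For smooth $\Sigma$ this is the case. Bismut and Lebeau \cite{bl} showed that as $t\to\infty$ the low spectrum of operators of this type converges to that of the Dolbeault operator of the zero locus. The recent index localization on canonical curves in \cite{lee} also assumes smoothness. We know of no earlier determination of the light massive spectrum on a singular curve.

In this work $\Sigma$ is any reduced curve and the flux is an arbitrary holomorphic Hermitian bundle $V$ of rank $r$. Put $E=V\otimes K_S$, and let $\mu_1(t)\le\mu_2(t)\le\dots$ be the squared masses, zero modes included. Let $\cO$ be the structure sheaf of $\Sigma$. Let $\cJ\subset\cO$ consist of the germs $f$ for which $|f|^2/|d\varphi|$ is locally integrable on $\Sigma$. Let $\cB$ consist of the meromorphic germs for which it is locally bounded. We define
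\begin{equation}\label{N}
\cG=\cJ+\cB,\qquad p=\dim\cO/\cJ,\qquad N_*=h^0(\Sigma,\cG\otimes E)+rp .
\end{equation}
We call a singular point \emph{equidistant} if, in suitable coordinates, its sheets $y=y_j(x)$ obey $|y_j|\lesssim|x|^\gamma$ and $|y_i-y_j|\gtrsim|x|^\gamma$ for $i\ne j$, with a single exponent $\gamma\ge1$. This covers all ordinary multiple points, all points $y^a=x^b$, and the types $A_n$, $D_4$, $E_6$, $E_7$, $E_8$. We prove the following as $t\to\infty$.
\begin{enumerate}
\item[(i)] For every reduced $\Sigma$ and every flux, at least $N_*$ of the $\mu_j$ tend to zero.
\item[(ii)] If all singular points are equidistant, then $\mu_{N_*+1}$ stays bounded away from zero. Up to bounded factors, $\mu_1,\dots,\mu_{N_*}$ are the eigenvalues of the explicit $N_*\times N_*$ problem (\ref{forms}).
\item[(iii)] If $\Sigma$ has only nodes and ordinary cusps, the gap above the zero modes stays open for every flux. Otherwise $p>0$, and for every flux with $H^1(\Sigma,\cJ\otimes E)=0$ at least $rp$ \emph{non-zero} masses tend to zero.
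\end{enumerate}
For example, for such a flux a triple point gives $\mu\asymp1/\log t$, and a quadruple point gives $\mu\asymp t^{-1/5}$. We also show that the hypothesis in (ii) cannot be dropped.

Section 1 fixes the background, and section 2 sets up the SUSY QM. Section 3 relates fields on $S$ to fields on $\Sigma$. Section 4 treats the singular points and proves (i)--(iii). The conclusions follow in section 5.

\section{Seven-Branes and the 8-dimensional Background}

Let $S$ be a compact connected K\"ahler surface. The twisted Super Yang-Mills theory on $R^{1,3}\times S$ contains a gauge field, a $(2,0)$-form Higgs field, and fermions $\eta,\psi,\chi$ \cite{bhv}. We consider one charged sector. Its fields take values in $V$, and the Higgs vacuum expectation value acts on it as multiplication by $t\varphi$, where $t>0$ and $0\neq\varphi\in H^0(S,K_S)$. The flux is the curvature of $V$. It need not be constant, and we shall not need its D-term condition. Up to constant normalizations, the massless fields $\psi\in\Omega^{0,1}(V)$ and $\chi\in\Omega^{0,0}(E)$ obey
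\begin{equation}\label{eom}
\db\psi=0,\qquad \db\chi-t\varphi\psi=0,\qquad \db^\dagger\psi+t\bar\varphi\chi=0 .
\end{equation}
In flat space without flux these are the equations of \cite{oik1}, with $t$ in the role of $m^2q$. The three intersecting curves of that paper carry different charges and so lie in different sectors. Our singular points belong to the curve $\Sigma=\{\varphi=0\}$ of a single sector.

Such points do occur. A reduced plane curve of degree $e\ge5$ is a plane section of a smooth surface of degree $e$. Adding a general section of $\cO(e-5)$ turns it into a canonical curve.

We write $a\lesssim b$ if $a\le Cb$ for all large $t$, with $C$ independent of $t$ and of the fields. We write $a\asymp b$ if this holds in both directions.

Around a singular point of multiplicity $d$ we take coordinates with the $y$-axis not tangent to $\Sigma$, and holomorphic frames in which
\begin{equation}\label{P}
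\varphi=P(x,y)=\prod_{j=1}^d\big(y-y_j(x)\big).
\end{equation}
After rescaling $x$, these \emph{singular charts} are disjoint products of $\{|x|<2\}$ with a $y$-disc, and the roots are distinct for $x\ne0$. The slopes $y_j'$ are bounded. Hence on $\Sigma$ we have $|d\varphi|\asymp|P_y|$, and the area element is comparable with that of the $x$-plane. Around regular points we use product charts with $\varphi=y$, which is the case $d=1$. We denote by $\Sigma_\varrho$ the curve with the parts over $|x|<\varrho$ removed from all singular charts.

\section{Supersymmetric Quantum Mechanics with Flux}

The states of fermion number $q=0,\dots,3$ and the supercharge are
\begin{equation}
C^q=\Omega^{0,q}(V)\oplus\Omega^{0,q-1}(E),\qquad Q(a,b)=(\db a,\;t\varphi a-\db b).
\end{equation}
Since $\varphi$ is holomorphic, $Q^2=0$. With $H=\{Q,Q^\dagger\}$ and Witten parity $W=(-1)^q$ we obtain the $N=2$ algebra, and $H$ is elliptic with discrete spectrum. The equations (\ref{eom}) read $Qu=Q^\dagger u=0$ for $u=(\psi,\chi)\in C^1$, with no component set to zero.

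The sequence $0\to V\to E\to E|_\Sigma\to0$ is exact. So the zero modes are $H^0(\Sigma,E)$ in $C^1$ and $H^1(\Sigma,E)$ in $C^2$, and there are no others. By Riemann--Roch the Witten index is
\begin{equation}\label{index}
\Delta=n_--n_+=h^0(\Sigma,E)-h^1(\Sigma,E)=\int_\Sigma c_1(V).
\end{equation}
This much is known \cite{bhv,dw}.

On $C^0$ the energy is $\|\db a\|^2+t^2\|\varphi a\|^2$. Its minimum over $\|a\|=1$ tends to infinity. Otherwise Rellich's theorem would give a limit $a\neq0$ with $\varphi a=0$. The same argument applies to $C^3$. These states and their superpartners therefore decouple.

The squared masses $\mu_j$ are the eigenvalues of $H$ on $C^1\cap\ker Q^\dagger$. Each non-zero one is shared with a partner in $C^2$, and this exhausts the spectrum. By the min-max principle,
\begin{equation}\label{minmax}
\mu_j=\min_{U}\;\max_{0\ne u\in U}\frac{\|Qu\|^2}{\|u\|_*^2},\qquad
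\|u\|_*=\inf_{a\in C^0}\|u-Qa\| ,
\end{equation}
where $U$ runs over the $j$-dimensional subspaces of $C^1/QC^0$.

\section{Fields on the Brane and Fields on the Curve}

\subsection{A local decomposition}

We use H\"ormander's estimate \cite{hormander}. On a bounded pseudoconvex domain $D$, every $\db$-closed $L^2$ form $v$ of type $(0,q)$, $q\ge1$, can be written as $\db h$. The minimal solution is linear in $v$ and obeys $\|h\|\lesssim\mathrm{diam}(D)\|v\|$.

Let $D$ be a coordinate ball or polydisc of diameter $O(\sigma)$ on which $t|\varphi|\lesssim1/\sigma$. Write $Qu=(\alpha,\beta)$ and solve in turn
\[
\db\psi'=\alpha,\qquad \db a=\psi-\psi',\qquad \db\chi'=t\varphi\psi'-\beta .
\]
The last right-hand side equals $\db(\chi-t\varphi a)$. So $F=\chi-t\varphi a-\chi'$ is holomorphic, and with $e=(\psi',\chi')$ we get
\begin{equation}\label{local}
u=Qa+(0,F)+e,\qquad \|e\|_D\lesssim\sigma\|Qu\|_D .
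\end{equation}
If $Qu=0$ on $D$, then $e=0$, $F=\chi$ on $\Sigma$, and $\|F\|_D\lesssim\|u\|_D$.

At a regular point $z\in\Sigma$ the Gaussian width is $\sigma(z)=(t|d\varphi(z)|)^{-1/2}$. Let $\Gamma\subset\Sigma_{\rm reg}$. Suppose that for each $z\in\Gamma$ we have $Qu=0$ and $|d\varphi|\asymp|d\varphi(z)|$ on the ball $D_z$ of radius $c\sigma(z)$, with $c>0$ fixed. The mean value inequality for $F$ gives $|\chi(z)|^2\lesssim\sigma^{-4}\|u\|^2_{D_z}$.

We multiply by $\sigma^2$ and integrate over $\Gamma$. A given point lies in $D_z$ only for $z$ in a ball of radius $O(\sigma)$, in which $\Sigma$ has area $O(\sigma^2)$. Moreover $\chi|_\Sigma$ is unchanged under $u\to u-Qa$. Hence
\begin{equation}\label{norm}
\int_\Gamma\frac{|\chi|^2}{|d\varphi|}\lesssim t\|u\|_*^2 .
\end{equation}

\subsection{Lifting a field from the curve}

Let $\cA$ be the space of smooth sections of $E$ on $\Sigma_{\rm reg}$ that have the form $f=\sum_{k<d}f_k(x)y^k$ in each singular chart, with the $f_k$ smooth also at $x=0$.

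Suppose that $f\in\cA$ is holomorphic except over compact subsets of the $x$-discs of finitely many disjoint charts. Complete these charts to a cover $\{U_\alpha\}$ of $\Sigma$, using charts that avoid the regions over the compact sets. On $U_\alpha$ let $F_\alpha=\sum f_k(x)y^k$. Then $G_{\alpha\beta}=(F_\alpha-F_\beta)/\varphi$ is a holomorphic cocycle, and a partition of unity gives smooth $g_\alpha$ with $G_{\alpha\beta}=g_\alpha-g_\beta$. So $F=F_\alpha-\varphi g_\alpha$ and $\Psi=-\db g_\alpha$ are well defined near $\Sigma$, and $\varphi\Psi-\db F=-\db F_\alpha$.

For a cutoff $\theta$ supported in $\bigcup U_\alpha$ and equal to $1$ near $\Sigma$, we put
\begin{equation}\label{lift}
u_f=\Big(\frac{\theta\Psi}{t}+\frac{F\,\db\theta}{t\varphi},\;\theta F\Big),
\qquad\mbox{so that}\qquad
Qu_f=-\Big(\frac{\db\theta\wedge\db F_\alpha}{t\varphi},\;\theta\,\db F_\alpha\Big).
\end{equation}
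The state $u_f$ is linear in $f$ and has $\chi|_\Sigma=f$. Also $Qu_f$ vanishes except over the support of $\db f$.

Over that support we let $\theta$ fall from $1$ to $0$ in the range $\sigma\le|y-y_j|\le2\sigma$ around each sheet. Assume that these tubes are disjoint, that $|d\sigma|\lesssim1$, and that $|\varphi|\asymp|d\varphi(x,y_j)|\,|y-y_j|$ in them. Then $|\db\theta|\lesssim t|\varphi|$, and the cross section of a tube has area $\asymp1/(t|d\varphi|)$. Therefore
\begin{equation}\label{energy}
t\|Qu_f\|^2\lesssim\int_\Sigma\frac{\sup|\db F_\alpha|^2}{|d\varphi|},
\end{equation}
where the supremum is over the cross section.

If $\Gamma$ and the support of $\db f$ are fixed compact subsets of $\Sigma_{\rm reg}$, the geometric assumptions behind (\ref{norm}) and (\ref{energy}) hold for large $t$. The constants then do not depend on these sets.

\section{Singular Matter Curves and Light States}

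\subsection{Arbitrary singular points}

We first compare the sheaves in (\ref{N}). Meromorphic germs at a singular point are paired by $\sum\mathrm{Res}\,(fg\,dx/P_y)$, summed over the branches. For a plane curve $\cO^\perp=\cO$ \cite{serre}.

On a branch where $x$ has order $m$ and $P_y$ has order $l$, the form $dx/P_y$ has order $m-1-l$. There $|f|^2/|d\varphi|$ is integrable when $\mathrm{ord}f>l/2-m$, and bounded when $\mathrm{ord}f\ge l/2$. These two spaces are each other's annihilators. Hence $(\cO+\cB)^\perp=\cJ$, and since $\cB\cap\cO=\cB\cap\cJ$,
\begin{equation}\label{dual}
\dim\cG/\cJ=\dim(\cO+\cB)/\cO=p .
\end{equation}

Next, $p=0$ exactly when $1/|d\varphi|$ is integrable. At a point with $d\ge3$ we have $|d\varphi|\lesssim|x|^2$, so it is not. A double point has the form $y^2=x^{n+1}$, where $|d\varphi|\asymp|x|^{(n+1)/2}$, and this is integrable only for $n\le2$. Thus
\begin{equation}\label{p0}
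p=0\quad\Longleftrightarrow\quad\Sigma\mbox{ has only nodes and ordinary cusps.}
\end{equation}

Let $\mathcal S$ be the space of smooth sections on $\Sigma_{\rm reg}$ that are holomorphic sections of $\cG\otimes E$ near the singular points. By Dolbeault's theorem, $H^1(\Sigma,\cG\otimes E)$ is the space of compactly supported $(0,1)$-forms on $\Sigma_{\rm reg}$ modulo $\db\mathcal S$. We choose a space $\cY$ of representatives, supported in small closed discs outside the singular charts, one disc on each component. This is possible because $\Sigma$ minus the centres of the discs is Stein.

Let $Z$ be the space of smooth sections $f$ on $\Sigma_{\rm reg}$ with $\db f\in\cY$ that are holomorphic sections of $(\cO+\cB)\otimes E$ near the singular points. We have $(\cO+\cB)/\cG=\cO/\cJ$. By the choice of $\cY$, the sequence
\begin{equation}\label{Z}
0\to H^0(\Sigma,\cG\otimes E)\to Z\xrightarrow{\ \pi\ }(\cO/\cJ)\otimes E\to0
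\end{equation}
is exact, so $\dim Z=N_*$. We fix norms $|f|$ on $Z$ and $|\db f|$ on $\cY$.

Let $\Gamma_0$ be $\Sigma_{1/2}$ minus small neighbourhoods of the discs. If $f\in Z$ vanishes on $\Gamma_0$, it vanishes outside the discs by the identity theorem. Then $\pi f=0$, so $f$ is holomorphic and hence zero. It follows that $\int_{\Gamma_0}|f|^2\asymp|f|^2$.

Near each singular point split $f\in Z$ linearly as $f'+f''$, with $f'\in\cO\otimes E$ and $f''\in\cB\otimes E$. Multiply $f''$ by a logarithmic cutoff $\zeta$ that rises from $0$ at $|x|=\delta^2$ to $1$ at $|x|=\delta$, so that $\int|d\zeta|^2\lesssim1/|\log\delta|$. Call the resulting element of $\cA$ $f^\delta$, and let $u$ be its lift. Since $|f''|^2/|d\varphi|$ is bounded, (\ref{energy}) and (\ref{norm}) give, for $t\ge t_0(\delta)$,
\begin{equation}\label{delta}
t\|Qu\|^2\lesssim\fq^\delta(f):=|\db f|^2+\frac{|f|^2}{|\log\delta|},\qquad
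t\|u\|_*^2\gtrsim\fn^\delta(f):=|f|^2+\int_{2\delta<|x|<1/2}\frac{|f|^2}{|d\varphi|},
\end{equation}
with constants independent of $\delta$.

The supremum of $\fq^\delta/\fn^\delta$ on $Z$ tends to zero with $\delta$. Suppose not. Then along a sequence $\delta\to0$ there are unit vectors $f_\delta\to f$ for which the ratio stays bounded below, so $\fn^\delta(f_\delta)$ is bounded. By Fatou's lemma $|f|^2/|d\varphi|$ is integrable. This means $\pi f=0$, hence $\db f=0$ and $\fq^\delta(f_\delta)\to0$, which is a contradiction.

Letting first $t\to\infty$ and then $\delta\to0$ in (\ref{minmax}), we obtain $\mu_{N_*}\to0$. This proves (i).

\subsection{Equidistant points and upper bounds for the masses}

From here to the end of section 4.5 all singular points are equidistant. Sums over these points are understood, each with its own $d$ and $\gamma$. On $\Sigma$ we have $|d\varphi|\asymp|x|^{(d-1)\gamma}$. The Vandermonde matrix of the numbers $y_j/|x|^\gamma$ and its inverse are bounded, so
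\begin{equation}\label{vdm}
\sum_j\frac{|f(x,y_j)|^2}{|d\varphi|}\asymp\sum_{k<d}|f_k(x)|^2\,|x|^{\gamma(2k+1-d)} .
\end{equation}
The monomial $x^ny^k$ contributes $|x|^{2s-2}$, where
\begin{equation}
s=s(n,k)=n+1+\tfrac{\gamma}{2}(2k+1-d).
\end{equation}
We sort the monomials with $n\in\mathbb Z$ and $0\le k<d$ as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textbf{type} & \textbf{condition} & \textbf{spans}\\ \hline
regular & $n\ge0,\ s>0$ & $\cJ$\\ \hline
core & $n\ge0,\ s\le0$ & $\cO/\cJ$\\ \hline
polar & $n<0,\ s\ge1$ & $\cG/\cJ$\\ \hline
excluded & $n<0,\ s<1$ & (absent from $\cO+\cB$)\\ \hline
\end{tabular}
\end{center}
The map $(n,k)\to(-1-n,d-1-k)$ sends $s$ to $1-s$ and exchanges core and polar monomials.

The Gaussian width equals the separation of the sheets at $|x|\asymp\varepsilon$, where
\begin{equation}
\varepsilon=t^{-\frac{1}{(d+1)\gamma}} .
\end{equation}
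Indeed $\sigma\asymp|x|^\gamma(\varepsilon/|x|)^{(d+1)\gamma/2}$. So for a large constant $A$, the geometric assumptions behind (\ref{norm}) and (\ref{energy}) hold uniformly for $|x|\ge A\varepsilon$. For $s\le0$ we set
\begin{equation}
\Lambda_s=\int_\varepsilon^1\varrho^{2s-1}d\varrho\asymp
\begin{cases}t^{\frac{2|s|}{(d+1)\gamma}},&s<0,\\ \log t,&s=0.\end{cases}
\end{equation}
Let $b_{nk}(f)\in\mathbb C^r$ be the coefficient of $x^ny^k$ in $f\in Z$. We define two Hermitian forms on $Z$,
\begin{equation}\label{forms}
\fq_t(f)=|\db f|^2+\sum_{\rm polar}\frac{|b_{nk}|^2}{\Lambda_{1-s}},\qquad
\fn_t(f)=|f|^2+\sum_{\rm core}\Lambda_s|b_{nk}|^2 .
\end{equation}
Let $\nu_1\le\dots\le\nu_{N_*}$ be the eigenvalues of $\fq_t$ relative to $\fn_t$. They are bounded in $t$.

Given $f\in Z$, multiply each polar term by a radial cutoff $\zeta$ that vanishes near $x=0$. For $s>1$ it rises between $|x|=A\varepsilon$ and $2A\varepsilon$. For $s=1$ it rises logarithmically between $\varepsilon^{2/3}$ and $\varepsilon^{1/3}$. In both cases $\int|d\zeta|^2|x|^{2s-2}\lesssim1/\Lambda_{1-s}$.

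Let $u$ be the lift of the result. Since $|y|\lesssim|x|^\gamma$ in the tubes, (\ref{energy}) gives $t\|Qu\|^2\lesssim\fq_t(f)$. Now apply (\ref{norm}) on $\Gamma_0$ and over the annuli $4A\varepsilon<|x|<\varepsilon^{2/3}/2$, near which $Qu=0$. On these annuli the integral of $\varrho^{2s-1}$ is $\asymp\Lambda_s$ for every $s\le0$. So (\ref{vdm}) and the orthogonality of Fourier modes give $t\|u\|_*^2\gtrsim\fn_t(f)$. By (\ref{minmax}),
\begin{equation}\label{upper}
\mu_j\lesssim\nu_j,\qquad j\le N_* .
\end{equation}

\subsection{Reduction from the brane to the curve}

For the opposite inequality we must control every state on $S$. For $g\in\cA$ let $\|g\|_t^2$ be the integral of $|g|^2/|d\varphi|$ outside the regions $|x|\le\varepsilon$, plus the integral of $\sum_k|g_k|^2\varepsilon^{\gamma(2k+1-d)}$ over the discs $|x|\le\varepsilon$. We use the same norm for $\db g$. We shall construct a linear map $R:C^1\to\cA$ with
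\begin{equation}\label{R}
\|\db Ru\|_t^2\lesssim t\|Qu\|^2,\qquad t\|u\|_*^2\lesssim\|Ru\|_t^2+t\|Qu\|^2 .
\end{equation}
The method is a covering by cells whose size follows the potential, as in the theory of weighted $\db$ estimates \cite{christ}.

\medskip\noindent\textit{The cells.}
In this subsection $\sigma=t^{-1/2}\max(|x|,\varepsilon)^{-(d-1)\gamma/2}$ in the singular charts, and $\sigma=t^{-1/2}$ elsewhere. This width tends to zero uniformly, and it changes by a bounded factor over distances $O(\sigma)$. A cell is a polydisc $B=\{|X|,|Y|<1\}$ in rescaled coordinates, and $\lambda B$ is its dilate. There are two kinds.
\begin{itemize}
\item An \emph{inner} cell has centre $(x_i,0)$ with $|x_i|\le A\varepsilon$, and $X=(x-x_i)/\varepsilon^\gamma$, $Y=y/(A'\varepsilon^\gamma)$. It contains all $d$ sheets.
\item An \emph{outer} cell has its centre $(x_i,y_i)$ on the rest of $\Sigma$, in one of finitely many fixed charts, and $X=(x-x_i)/(\kappa\sigma)$, $Y=(y-y_i)/\sigma$. It contains one sheet and does not meet $|x|\le2\varepsilon$.
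\end{itemize}
We fix $A$ large, then $A'$ large and $\kappa$ small. By (\ref{P}), on $2B$ the function $\sigma t\varphi$ is then the product of a factor of modulus $\asymp1$ and a monic polynomial $P_B$ in $Y$, of degree $d$ or $1$, with all roots in $|Y|<1/8$.

For each kind we take a maximal family of centres separated by a small multiple of $\sigma$. The cells $2B_i$ then have bounded overlap, overlapping cells have comparable sizes, and the $\frac14B_i$ cover a tube of radius $c\sigma$ around $\Sigma$. Outside this tube $t|\varphi|\gtrsim1/\sigma$, again by (\ref{P}).

\medskip\noindent\textit{Local holomorphic data.}
Put $m_i=\|Qu\|_{2B_i}$ and apply (\ref{local}) on $2B_i$:
\[
u=Qa_i+(0,F_i)+e_i,\qquad\|e_i\|\lesssim\sigma m_i .
\]
A holomorphic multiple of $\varphi$ in $F_i$ can be absorbed into $a_i$. By Weierstrass division we may therefore take $F_i$ to be a polynomial in $Y$ of degree less than $\deg P_{B_i}$. Let $f_i=F_i|_\Sigma$. Integrating over $Y$, and using (\ref{vdm}) for the inner cells, we get
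\begin{equation}\label{cell}
t\|F_i\|^2_{\frac34B_i}\asymp\|f_i\|^2_{t,\,\Sigma\cap\frac34B_i}.
\end{equation}

On an overlap, $Q(a_j-a_i)=(0,F_i-F_j)+e_i-e_j$. Let $D\subset B_i\cap B_j$ be a polydisc of size $\asymp\sigma$. The first component of this identity and H\"ormander's estimate give $a_j-a_i=G+a'$, with $G$ holomorphic and $\|a'\|_D\lesssim\sigma^2(m_i+m_j)$. The second component then gives
\begin{equation}\label{overlap}
\|F_i-F_j-t\varphi G\|_D\lesssim\sigma(m_i+m_j).
\end{equation}
The function on the left is holomorphic and equals $f_i-f_j$ on $\Sigma$.

At a point of $\Sigma\cap\frac34B_i\cap\frac34B_j$ outside $|x|\le\varepsilon$, we centre $D$ there. The mean value inequality yields $|f_i-f_j|\lesssim(m_i+m_j)/\sigma$. Over $|x|\le\varepsilon$ both cells are inner, and we take $D$ to be a small $x$-disc times $\{|Y|<1\}$. Then $F_i-F_j$ is the remainder of the function in (\ref{overlap}) on division by $P_{B_i}$. Cauchy's formula on $|Y|=1/2$ gives the same bound for its coefficients in $Y$. In both cases we obtain, on $\Sigma\cap\frac34B_i\cap\frac34B_j$,
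\begin{equation}\label{diff}
\|f_i-f_j\|_t^2\lesssim t\sigma^2(m_i^2+m_j^2).
\end{equation}

\medskip\noindent\textit{The map $R$.}
Normalize bump functions of $X$ to obtain a partition of unity $\vartheta_i$ on $\Sigma$, with $\vartheta_i$ supported in $\frac12B_i$ and $|d\vartheta_i|\lesssim1/\sigma$. Over $|x|<2\varepsilon$ it depends only on $x$, so
\[
Ru=\sum_i\vartheta_if_i\in\cA .
\]
On $\frac34B_j$ we have $\db Ru=\sum_i(f_i-f_j)\db\vartheta_i$. So (\ref{diff}) and bounded overlap prove the first inequality in (\ref{R}). Similarly $Ru-f_j=\sum_i\vartheta_i(f_i-f_j)$, which together with (\ref{cell}) gives
\begin{equation}\label{sumF}
t\sum_i\|F_i\|^2_{\frac34B_i}\lesssim\|Ru\|_t^2+t\|Qu\|^2 .
\end{equation}

For the second inequality take a partition of unity $\{\xi_i,\xi_\infty\}$ on $S$. Here $\xi_i$ is supported in $\frac12B_i$, $|d\xi_i|\lesssim1/\sigma$, and $\xi_\infty$ vanishes on the tube. Put $a_\infty=\chi/(t\varphi)$. Then $u-Qa_\infty=(\beta/(t\varphi),0)$, which is $\lesssim|Qu|$ on the support of $\xi_\infty$. With $a=\sum\xi_ia_i$, and all sums now including $i=\infty$,
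\[
u-Qa=\sum\xi_i(u-Qa_i)-\Big(\sum(a_i-a_j)\db\xi_i,\;0\Big)
\]
for any locally chosen index $j$.

On the support of $\xi_\infty$ we choose $j=\infty$. There $t\varphi(a_\infty-a_i)$ is $F_i$ plus the second component of $e_i$, so $|a_i-a_\infty|\lesssim\sigma(|F_i|+|e_i|)$.

Elsewhere we use small polydiscs $D\subset\frac34B_i\cap\frac34B_j$. For fixed $X$, the monic polynomial $P_{B_i}$ is bounded below on some annulus of fixed width in the outer half of the $Y$-disc of $D$. Subharmonicity of $|G|^2$ then gives $\|G\|_{\frac12D}\lesssim\sigma\|t\varphi G\|_D$. By (\ref{overlap}),
\[
\|a_i-a_j\|_{\frac12D}\lesssim\sigma\big(\|F_i\|_D+\|F_j\|_D+\sigma(m_i+m_j)\big).
\]
Altogether $\|u-Qa\|^2\lesssim\sum\|F_i\|^2_{\frac34B_i}+\|Qu\|^2$, and (\ref{sumF}) completes the proof of (\ref{R}).

\subsection{The radial problem}

We next construct a linear map $T:\cA\to Z$ with
\begin{equation}\label{T}
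\fq_t(Tg)\lesssim\|\db g\|_t^2,\qquad\|g\|_t^2\lesssim\fn_t(Tg)+\|\db g\|_t^2 .
\end{equation}
In a singular chart expand $g_k=\sum_{n\in\mathbb Z}c_{nk}(\varrho)x^n$, where $\varrho=|x|\le1$. By (\ref{vdm}), up to bounded factors a mode $c=c_{nk}$ contributes $\int_0^1|c|^2w\,d\varrho$ to $\|g\|_t^2$, and $\mathcal E=\int_0^1|c'|^2w\,d\varrho$ to $\|\db g\|_t^2$. The continuous weight $w$ equals $\varrho^{2s-1}$ for $\varrho\ge\varepsilon$, and a multiple of $\varrho^{2n+1}$ for $\varrho\le\varepsilon$. For $n<0$, smoothness of $g_k$ forces $c(0)=0$.

We need two Hardy inequalities on an interval $[\varrho_1,\varrho_2]\subset[0,1]$, with $\lambda>0$:
\begin{align}
\int|c-c(\varrho_2)|^2w&\le\frac{4}{\lambda^2}\int|c'|^2w&&\mbox{if $\varrho^{1-\lambda}w$ is non-decreasing,}\label{H1}\\
\int|c-c(\varrho_1)|^2w&\le\frac{1}{2\lambda}\int|c'|^2w&&\mbox{if $\varrho^{\lambda-1}w$ is non-increasing.}\label{H2}
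\end{align}
The first follows from $\int_{\varrho_1}^\varrho w\le\varrho w/\lambda$, an integration by parts and Cauchy--Schwarz. The second follows from $\int_{\varrho_1}^\varrho w^{-1}\le\varrho/(\lambda w)$ and Cauchy--Schwarz.

On $[0,\varepsilon]$, (\ref{H1}) applies if $n\ge0$ and (\ref{H2}) applies if $n<0$. On $[\varepsilon,1]$, (\ref{H1}) applies if $s>0$ and (\ref{H2}) applies if $s<1$. The values of $s$ form a discrete set, so $\lambda$ can be bounded below uniformly in $n$ and $t$.

To each mode we assign a constant $b$. We take $b=c(1)$ for regular and polar modes, $b=c(\varepsilon)$ for core modes, and $b=0$ for excluded modes. For regular modes we use (\ref{H1}) on $[0,1]$, and for excluded modes (\ref{H2}) on $[0,1]$. For core modes we use (\ref{H1}) on $[0,\varepsilon]$ and (\ref{H2}) on $[\varepsilon,1]$. In all three cases
\begin{equation}\label{m1}
\int_0^1|c-b|^2w\lesssim\mathcal E .
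\end{equation}
For polar modes we use (\ref{H2}) on $[0,\varepsilon]$ and (\ref{H1}) on $[\varepsilon,1]$, together with $b=\int_0^1c'$. This gives
\begin{equation}\label{m2}
\int_0^\varepsilon|c|^2w+\int_\varepsilon^1|c-b|^2w\lesssim\mathcal E,\qquad
|b|^2\le\mathcal E\int_0^1w^{-1}\lesssim\Lambda_{1-s}\,\mathcal E .
\end{equation}

The series $g^h=\sum b_{nk}x^ny^k$ is a section of $(\cO+\cB)\otimes E$ over $|x|<1$. Let $\tilde g=g+\zeta(g^h-g)$, where $\zeta$ is a fixed cutoff equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge3/4$. By (\ref{m1}) and (\ref{m2}), $\db\tilde g$ is supported in $\Sigma_{1/2}$ and has $L^2$ norm $\lesssim\|\db g\|_t$.

Write $\db\tilde g=\db h+v$ with $h\in\mathcal S$ and $v\in\cY$, taking $h$ orthogonal to $H^0(\Sigma,\cG\otimes E)$ in $L^2(\Sigma_{1/4})$. This equation does not involve $t$. The closed graph theorem therefore gives
\[
\|h\|_{L^2(\Sigma_{1/4})}+|v|\lesssim\|\db g\|_t .
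\]
We define $Tg=\tilde g-h\in Z$.

Over $|x|<1/2$ the section $h$ is holomorphic and lies in $\cG\otimes E$. So it has no core coefficients, and its polar coefficients are $\lesssim\|\db g\|_t$ by Cauchy's estimates. With (\ref{m2}) this proves the first inequality in (\ref{T}).

On $\Sigma_{1/4}$ the second inequality follows from $g=Tg+h+\zeta(g-g^h)$. Over $|x|<1/4$, (\ref{m1}) and (\ref{m2}) allow us to replace each $c$ by $b$, with the polar modes restricted to $\varrho\ge\varepsilon$. The core modes then contribute $\asymp\sum\Lambda_s|b_{nk}(Tg)|^2$. The regular and polar modes have $s>0$, so each contributes at most a constant times its share of the annulus $1/4<|x|<1/2$. On that annulus $g^h=Tg+h$. This proves (\ref{T}).

\subsection{The light spectrum}

By (\ref{R}) and (\ref{T}), there is a constant $C$ such that $f=TRu$ obeys
\[
\fq_t(f)\le Ct\|Qu\|^2,\qquad t\|u\|_*^2\le C\fn_t(f)+Ct\|Qu\|^2 .
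\]
Suppose $\mu_j\le1/(2C)$. On the span of the first $j$ eigenstates we then have $t\|u\|^2\le2C\fn_t(f)$. So $TR$ is injective there, which forces $j\le N_*$ and $\nu_j\le2C^2\mu_j$. If instead $\mu_j>1/(2C)$ and $j\le N_*$, then $\mu_j\gtrsim\nu_j$ because $\nu_j$ is bounded. Combining this with (\ref{upper}),
\begin{equation}\label{main}
\mu_j\asymp\nu_j\quad(j\le N_*),\qquad\mu_{N_*+1}>\frac1{2C}.
\end{equation}
This proves (ii).

If $\Sigma$ has only nodes and ordinary cusps, then (\ref{dual}) and (\ref{p0}) give $\cG=\cO$ and $N_*=h^0(\Sigma,E)$. These points are equidistant, so by (\ref{main}) the gap stays open.

For any other reduced curve $p>0$. Suppose that $H^1(\Sigma,\cJ\otimes E)=0$. By (\ref{dual}), both $h^0(\Sigma,E)$ and $h^0(\Sigma,\cG\otimes E)$ then equal $h^0(\Sigma,\cJ\otimes E)+rp$. Hence $N_*=h^0(\Sigma,E)+rp$, and (i) gives $rp$ non-zero masses that tend to zero. This proves (iii).

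The vanishing condition holds after twisting $V$ by a high power of any line bundle that has positive degree on each component of $\Sigma$. On a projective surface such a bundle always exists.

Under the same condition the masses at equidistant points become explicit. Now $\cY=0$, and $Z$ maps onto $((\cO+\cB)/\cJ)\otimes E$. So the core and polar coefficients are independent coordinates on $Z$, and both forms in (\ref{forms}) are comparable with diagonal ones. Each polar monomial gives $r$ eigenvalues $\asymp1/\Lambda_{1-s}$. Passing to the dual core monomials, we conclude that the light non-zero squared masses are exactly
\begin{equation}
\mu\asymp1/\Lambda_{s(n,k)},\qquad r\mbox{ times for each core monomial }x^ny^k .
\end{equation}
The table lists them for $r=1$. An entry $t^0$ is to be read as $1/\log t$.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
\textbf{singular point} & $(d,\gamma)$ & \textbf{light non-zero} $\mu$\\ \hline
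node, ordinary cusp & $(2,1)$, $(2,\frac32)$ & none\\ \hline
$y^2=x^{n+1}$ & $(2,\frac{n+1}2)$ & $t^{-(n+1-4i)/(3n+3)}$, once, for $1\le i\le\frac{n+1}4$\\ \hline
ordinary $d$-fold point & $(d,1)$ & $t^{-(d-1-2i)/(d+1)}$, $i$ times, for $1\le i\le\frac{d-1}2$\\ \hline
$y^3=x^4$ & $(3,\frac43)$ & $t^{-1/8}$\\ \hline
$y^3=x^3y$ & $(3,\frac32)$ & $t^{-1/6}$\\ \hline
$y^3=x^5$ & $(3,\frac53)$ & $t^{-1/5}$\\ \hline
\end{tabular}
\\ \bigskip{\bfseries Light massive states at the singular points}
\end{center}

For other fluxes the two kinds of weight in (\ref{forms}) can multiply. Take $r=1$ and a curve whose only singularity is an ordinary triple point, and suppose $h^0(\Sigma,\cG\otimes E)=h^1(\Sigma,\cG\otimes E)=h^0(\Sigma,E)=0$. Then $Z$ is a line on which the core and the polar coefficient are both non-zero. Hence $\mu_1\asymp1/(\log t)^2$, although there are no zero modes at all.

\subsection{A singular point with two scales}

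Finally we show that (ii) fails for general singularities. Let $\varphi=g^2-x^{40}$ near a point, with $g=y^5-x^5$. Put
\[
\varrho_1=t^{-1/50},\qquad\sigma_1=t^{-7/25},\qquad\varrho_0=t^{-1/11}.
\]
Let $v$ be the lift (\ref{lift}) of $\zeta g$ times a vector of the frame, where $\zeta$ falls from $1$ at $|x|=\varrho_1/2$ to $0$ at $|x|=\varrho_1$. Over this annulus we let $\theta$ fall at distance $\asymp\sigma_1$ from the five lines $g=0$. At that distance $|g|^2\asymp\varrho_1^8\sigma_1^2\gg|x|^{40}$, so $t|\varphi|\asymp1/\sigma_1$. Hence (\ref{lift}) gives
\[
t\|Qv\|^2\lesssim t\varrho_1^8\sigma_1^4=t^{-7/25}.
\]

Consider the states $u+cv$, with $c\in\mathbb C$ and $u$ the lift of $f^\delta$ from section 4.1. They are $Q$-closed on the ball of radius $\varrho_0$ about the point, where $t|\varphi|\lesssim1/\varrho_0$. The function $F$ of (\ref{local}) on this ball equals $f'+cg$ modulo $\varphi$. Since $\varphi$ has order ten, the two have the same Taylor terms of degree five. Therefore
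\[
t\|u+cv\|_*^2\gtrsim t\varrho_0^{14}\big(|c|^2-C|f|^2\big),\qquad t\varrho_0^{14}=t^{-3/11}.
\]
The lower bound in (\ref{delta}) also holds for $u+cv$, because $v$ is closed and vanishes on $\Sigma$ in the region used there. Altogether, for $t\ge t_0(\delta)$,
\[
\frac{\|Q(u+cv)\|^2}{\|u+cv\|_*^2}\lesssim\frac{\fq^\delta(f)+t^{-7/25}|c|^2}{\fn^\delta(f)+t^{-3/11}|c|^2}.
\]
Since $7/25>3/11$, this ratio becomes uniformly small on a space of dimension $N_*+1$. So $\mu_{N_*+1}\to0$ for this curve.

\section{Conclusions}

We have analysed the SUSY QM of \cite{oik1} for the full fermion system on a compact surface, with arbitrary flux and a singular matter curve. The Witten index (\ref{index}) and the zero modes do not depend on the Higgs scale $t$. If the curve has only nodes and ordinary cusps, the zero modes are also the whole light spectrum. At any worse singular point, a sufficiently positive flux produces massive states whose masses vanish in units of the compactification scale. For equidistant points their number and their orders of magnitude are given, for every flux, by (\ref{N}), (\ref{forms}) and (\ref{main}).

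These states come in pairs of opposite Witten parity, that is, as vector-like matter. They differ from the point-like matter of T-brane backgrounds \cite{tbranes}, which is exactly massless and is visible in cohomology.

All our statements concern the classical eight-dimensional theory, and we have not computed the constants in (\ref{main}). For singular points that are not equidistant we have proved only the lower bound (i) on the number of light states, and section 4.6 shows that it can be strict. The exact count in that case remains open, as does the extension to non-reduced curves and non-abelian Higgs fields.

\end{document}
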